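\documentclass[11pt]{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\kc}{\mathfrak k^{\mathbb C}}

\title[Splitting homogeneous bundles by the Casimir operator]
{The Casimir operator and the splitting of homogeneous vector bundles over bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{homogeneous holomorphic vector bundles, Casimir operator, intertwining operators, Cowen-Douglas class}
\subjclass[2020]{Primary 32M15, 22E46; Secondary 47B13, 47A13}

\begin{document}

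\begin{abstract}
A homogeneous Hermitian holomorphic vector bundle over a bounded symmetric domain has a filtration with irreducible quotients. Kor\'anyi and Misra showed that, for regular values of a parameter, a constant coefficient differential operator intertwines its sections with those of the direct sum of the quotients. We give a short proof, with the same constants and the same exceptional values, and with no further condition on the bundle. The Casimir operator acts on sections as a constant matrix plus a nilpotent first order operator, and the intertwining operator is the geometric series that solves its eigenvalue equation. As an application we extend the similarity theorem for homogeneous Cowen-Douglas tuples from the ball to all irreducible domains.
\end{abstract}
\maketitle

\section{Homogeneous vector bundles}

Let $\DD$ be an irreducible bounded symmetric domain of dimension $n$, and let $\mathfrak g=\mathfrak k+\mathfrak p$ be the Cartan decomposition of the Lie algebra of its automorphism group. We have $\mathfrak k=\mathbb R\hat z+\mathfrak k_{\rm ss}$ and $\mathfrak g^{\mathbb C}=\mathfrak p^++\kc+\mathfrak p^-$, where $\ad\hat z$ equals $i,0,-i$ on the three summands. We take $\DD\subset\mathfrak p^+$ in the Harish-Chandra realization. The simply connected groups belonging to $\mathfrak g,\mathfrak k,\kc$ are $\tilde G,\tilde K,\tilde K^{\mathbb C}$. For $g\in\tilde G$ and $z\in\DD$ there is the usual factorization
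$$
g\exp z=\exp(g\cdot z)\,\tilde k(g,z)\exp Y(g,z),\qquad Y(g,z)\in\mathfrak p^-,
$$
with the middle factor lifted continuously to $\tilde K^{\mathbb C}$ (see \cite[Section 1]{KM3}).

A homogeneous Hermitian holomorphic vector bundle $E$ is induced by a representation $\rho$ of $\kc+\mathfrak p^-$ on a finite dimensional inner product space $V$, with $\rho(\mathfrak k)$ skew Hermitian. The restrictions $\rho^0,\rho^-$ of $\rho$ to $\kc,\mathfrak p^-$ satisfy
\begin{equation}\label{rel}
[\rho^0(Z),\rho^-(Y)]=\rho^-([Z,Y]),\qquad [\rho^-(Y),\rho^-(Y')]=0.
\end{equation}
Grouping the eigenvalues of $-i\rho(\hat z)$ modulo $\mathbb Z$ splits $\rho$ into an orthogonal sum. So we may assume that $V=V_0\oplus\cdots\oplus V_m$, with $\rho(\hat z)=i(\lambda-j)$ on $V_j$ for some real $\lambda$. Then $\rho^-(Y)V_j\subset V_{j+1}$, where $V_{m+1}=0$.

Replacing $\rho^-$ by $0$ gives the bundle $E^0$, the direct sum of the irreducible factors of $E$. In the canonical trivialization both bundles have $\Hol(\DD,V)$ as their space of sections. The group $\tilde G$ acts on it for $E^0$ and for $E$, respectively, by
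\begin{equation}\label{action}
\begin{split}
(U^0_gf)(z)&=\rho^0\big(\tilde k(g^{-1},z)\big)^{-1}f(g^{-1}\cdot z),\\
(U_gf)(z)&=\exp\big(-\rho^-(Y(g^{-1},z))\big)\,(U^0_gf)(z).
\end{split}
\end{equation}

The main result of Kor\'anyi and Misra \cite[Theorems 2.4 and 2.5]{KM2} is an explicit differential operator $\Gamma$ with $U_g\Gamma=\Gamma U_g^0$. It extends their result for the disc \cite{KM1}; a special family of bundles is treated in \cite{MU}. In \cite{KM2} a condition $(\#)$ on certain structure constants is assumed. It was removed in the journal version of that note, and full proofs are in \cite{KM3}. The method there is to differentiate $\tilde k(g,z)$ and $Y(g,z)$, to move gradient operators past these multipliers by induction when all $V_j$ are irreducible, and to reduce the general case to that one. Our proof replaces these three steps by Lemma \ref{casimir} and Proposition \ref{split}.

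The idea of splitting a filtered module by its Casimir operator is not new. Duval, Lecomte and Ovsienko \cite{DLO} use it to construct equivariant quantizations. The closest work is that of \v Cap and Sou\v cek \cite[\S\S 3.3--3.5]{CS} on parabolic geometries. They show that the Casimir operator has order at most one, and they split off a factor whose eigenvalue differs from those of all later factors. Lemma \ref{casimir} is a flat holomorphic form of their formula. What we add is that the eigenvalue equation, solved inside the submodule generated by one factor, yields exactly the operator $\Gamma$ under exactly the regularity hypothesis of \cite{KM2}. Sections 3 and 4 contain applications and are not needed for this.

Write $D_X$ for the derivative along $X\in\mathfrak p^+$. Let $\pi$ be the derived representation of $U$, extended to $\mathfrak g^{\mathbb C}$ and its enveloping algebra. For $A\in\mathfrak g$ we have $\exp(-tA)\exp z=\exp z\exp(-tA_z)$, where $A_z=e^{-\ad z}A$. Decompose $A_z=A_z^++A_z^0+A_z^-$ along $\mathfrak p^++\kc+\mathfrak p^-$. The terms of first order in $t$ give
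\begin{equation}\label{inf}
(\pi(A)f)(z)=\rho(A_z^0+A_z^-)f(z)-(D_{A_z^+}f)(z),
\end{equation}
and by linearity this holds for $A\in\mathfrak g^{\mathbb C}$. In particular $\pi(X)=-D_X$ for $X\in\mathfrak p^+$, and $(\pi(A)f)(0)=\rho(A)f(0)$ for $A\in\kc+\mathfrak p^-$.

Let $B$ be the Killing form. Choose a basis $X_\nu$ of $\mathfrak p^+$ whose conjugates $Y_\nu=\bar X_\nu$ with respect to $\mathfrak g$ form the $B$-dual basis of $\mathfrak p^-$, and put $D_\nu=D_{X_\nu}$. Let $Z_r$ be a basis of $\mathfrak k$ that is orthonormal for $-B$. The Casimir element $\Omega$ of $\mathfrak g$ is given by
$$
\tfrac12\Omega=\omega+\sum_\nu Y_\nu X_\nu,\qquad
\omega=\tfrac12\Big(\sum_\nu[X_\nu,Y_\nu]-\sum_rZ_r^2\Big).
$$
The element $\sum[X_\nu,Y_\nu]$ is central in $\kc$. Pairing it with $\hat z$ and using $B(\hat z,\hat z)=-2n$ shows that it equals $-\frac i2\hat z$. Consider a representation of $\mathfrak k$ in which $\hat z$ acts by $i\mu$ and $\mathfrak k_{\rm ss}$ by a multiple of an irreducible $\alpha$; we say that it has type $(\mu,\alpha)$. On it $\omega$ is the scalar
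\begin{equation}\label{value}
a(\mu,\alpha)=\frac{\mu(\mu+n)}{4n}+\kappa_\alpha,
\end{equation}
where $\kappa_\alpha\ge0$ is half the Casimir eigenvalue of $\alpha$. We define
$$
C=\rho^0(\omega),\qquad N=\sum_\nu\rho^-(Y_\nu)D_\nu,\qquad L=C-N.
$$

\begin{lem}\label{casimir}
We have $L=\frac12\pi(\Omega)$. Hence $L$ commutes with every $U_g$.
\end{lem}

\begin{proof}
By the two special cases of \eqref{inf}, $\frac12\pi(\Omega)f$ and $Lf$ have the same value at $0$ for every $f$. Both operators commute with the $D_X$: the first because $\Omega$ is central, the second because it has constant coefficients. So the two functions have the same Taylor series at $0$. Finally, $U_g\pi(\Omega)U_g^{-1}=\pi(\Ad(g)\Omega)=\pi(\Omega)$.
\end{proof}

\section{The main results on the intertwining operator}

Let $W\subset V_j$ be a $\mathfrak k$-invariant subspace on which $C$ is a scalar $a$, and let
$$
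W'=\sum_{k\ge1}\rho^-(\mathfrak p^-)^kW\subset V_{j+1}\oplus\cdots\oplus V_m .
$$
By \eqref{rel}, $W'$ is invariant under $\rho$, and therefore under $C$.

\begin{prop}\label{split}
Suppose that $C-a$ has an inverse $R$ on $W'$. For $f\in\Hol(\DD,W)$ put
\begin{equation}\label{series}
\Gamma f=f+RNf+(RN)^2f+\cdots+(RN)^{m-j}f.
\end{equation}
Then $U_g\Gamma f=\Gamma U_g^0f$ for all $g\in\tilde G$.
\end{prop}

\begin{proof}
Let $\mathcal F=\Hol(\DD,W')$. On $\mathcal F$ the operator $RN$ raises the index of the $V_s$, so it is nilpotent, and $L-a=(C-a)(I-RN)$ is invertible. Also $(L-a)f=-Nf\in\mathcal F$. Hence the coset $f+\mathcal F$ contains exactly one solution of $LF=aF$, namely
$$
F=f+(I-RN)^{-1}RNf=\Gamma f.
$$
By \eqref{action}, $U_g$ maps $f+\mathcal F$ into $U_g^0f+\mathcal F$. By Lemma \ref{casimir} it maps solutions to solutions. So it maps $\Gamma f$ to $\Gamma U^0_gf$.
\end{proof}

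It remains to write \eqref{series} in the notation of \cite{KM2}. Let $\iota$ be the identification of $(\mathfrak p^+)^*$ with $\mathfrak p^-$ given by $B$, so that $\iota Df=\sum Y_\nu\otimes D_\nu f$.

We begin with the \emph{filiform} case. Here each $V_j$ is irreducible under $\mathfrak k$, and on $V_{j-1}$
$$
\rho^-(Y)=y_j\tilde\rho_j(Y),\qquad \tilde\rho_j(Y)w=P_j(Y\otimes w),
$$
with numbers $y_j\ne0$ and equivariant projections $P_j:\mathfrak p^-\otimes V_{j-1}\to V_j$. Thus $N=y_jP_j\iota D$ on $\Hol(\DD,V_{j-1})$. Since $\rho^-(\mathfrak p^-)V_{j-1}$ spans $V_j$ and the $\rho^-(Y)$ commute, polarization gives
\begin{equation}\label{nonzero}
\rho^-(Y)^kV_j\neq0\quad\text{for some }Y,\text{ whenever }j+k\le m.
\end{equation}
Let $a_j$ be the value of $C$ on $V_j$, and put
$$
c_j=a_j-a_{j-1}+\tfrac{\lambda-j+1}{2n}\qquad(1\le j\le m).
$$
By \eqref{value} these numbers do not depend on $\lambda$. Part (i) of the next lemma identifies them with the constants $c_j$ of \cite{KM2}. (Such descriptions by Casimir eigenvalues go back to Fegan \cite{F} in conformal geometry.) Part (ii) is the condition $(\#)$; it is proved by another computation in \cite{KM3}.

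\begin{lem}\label{constants}
For every filiform representation:
\begin{enumerate}
\item[(i)] $P_j\iota\rho^0([Y,\cdot])=\big(c_j-\frac{\lambda-j+1}{2n}\big)\tilde\rho_j(Y)$ on $V_{j-1}$, for all $Y\in\mathfrak p^-$;
\item[(ii)] there are constants $u,v$ such that $c_j=u+(j-1)v$ for $1\le j\le m$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For a constant function $w\in V_{j-1}$, \eqref{inf} gives $\pi(Y)w=\rho^-(Y)w+\rho^0([Y,z])w$. The identity $L\pi(Y)w=\pi(Y)Lw$, evaluated at $0$, is therefore
$$
a_j\rho^-(Y)w-\sum_\nu\rho^-(Y_\nu)\rho^0([Y,X_\nu])w=a_{j-1}\rho^-(Y)w.
$$
Now divide by $y_j$.

(ii) Let $\delta$ be the commutator with $\rho^-(Y)$. By \eqref{rel}, $\delta^2\rho^0(Z)=0$ for $Z\in\kc$. Since $C$ has degree at most two in the $\rho^0(Z)$, it follows that $\delta^3C=0$. On $V_j$, for $j+3\le m$, this reads
$$
(a_j-3a_{j+1}+3a_{j+2}-a_{j+3})\,\rho^-(Y)^3=0.
$$
By \eqref{nonzero} the third differences of the $a_j$ vanish. Hence so do the second differences of the $c_j$.
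\end{proof}

We write $f_j$ for the component of $f$ in $V_j$.

\begin{thm}\label{filiform}
Let $E$ be filiform. Suppose that $\lambda$ is regular, that is, the numbers
$$
c_{\ell j}=\frac1{(\ell-j)!}\prod_{s=1}^{\ell-j}\Big\{u-\frac\lambda{2n}+\frac{2j+s-1}2\Big(v+\frac1{2n}\Big)\Big\}^{-1}\qquad(0\le j<\ell\le m)
$$
are all finite. Define $\Gamma$ by $(\Gamma f_j)_\ell=0$ for $\ell<j$, $(\Gamma f_j)_j=f_j$, and
$$
(\Gamma f_j)_\ell=c_{\ell j}\,y_\ell\cdots y_{j+1}\,(P_\ell\iota D)\cdots(P_{j+1}\iota D)f_j\qquad(\ell>j).
$$
Then $U_g\Gamma=\Gamma U_g^0$ for all $g\in\tilde G$.
\end{thm}

\begin{proof}
By Lemma \ref{constants}(ii), $a_{k+1}-a_k=u-\frac\lambda{2n}+k(v+\frac1{2n})$. Summing over $j\le k<j+s$ gives
$$
a_{j+s}-a_j=s\Big\{u-\frac\lambda{2n}+\frac{2j+s-1}2\Big(v+\frac1{2n}\Big)\Big\}.
$$
So regularity means that $a_0,\dots,a_m$ are distinct, and $c_{\ell j}=\prod_{s=j+1}^\ell(a_s-a_j)^{-1}$. Proposition \ref{split} applies to $W=V_j$, and the term $(RN)^{\ell-j}f_j$ of \eqref{series} is $c_{\ell j}N^{\ell-j}f_j$, as required.
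\end{proof}

Now let $\rho$ be arbitrary. Decompose $V_j$ into isotypic components $V_j^\alpha=\mathbb C^{m_{j\alpha}}\otimes W^\alpha$, where $W^\alpha$ carries the irreducible representation $\alpha$ of $\mathfrak k_{\rm ss}$. On $V_j^\alpha$ the matrix $C$ is the scalar $a_j^\alpha=a(\lambda-j,\alpha)$. The product $\mathfrak p^-\otimes W^\alpha$ is multiplicity free \cite[Corollary 4.4]{Jak}, a fact that we use only to match the notation of \cite{KM2}. Let $P_{\alpha\beta}$ be its projection onto the constituent $W^\beta$. The blocks of $\rho^-(Y)$ and of $N$ from $V_{j-1}^\alpha$ to $V_j^\beta$ are then
$$
y_j^{\alpha\beta}\otimes P_{\alpha\beta}(Y\otimes\cdot)\qquad\text{and}\qquad y_j^{\alpha\beta}\otimes P_{\alpha\beta}\iota D,
$$
for certain matrices $y_j^{\alpha\beta}$, taken to be zero if $W^\beta$ is not a constituent.

Call $\boldsymbol\alpha=(\alpha_j,\dots,\alpha_\ell)$, $j<\ell$, a \emph{chain} if
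$$
y^{\boldsymbol\alpha}=y_\ell^{\alpha_{\ell-1}\alpha_\ell}\cdots y_{j+1}^{\alpha_j\alpha_{j+1}}\ne0.
$$
Call $\lambda$ \emph{regular} if $a_\ell^{\alpha_\ell}\ne a_j^{\alpha_j}$ for every chain. By \eqref{value}, the difference of these two numbers is an affine function of $\lambda$ with slope $-(\ell-j)/2n$. So only finitely many $\lambda$ are excluded.

\begin{thm}\label{general}
Let $E$ be any homogeneous Hermitian holomorphic vector bundle with regular $\lambda$. Define $(\Gamma f_j)_\ell$ as before for $\ell\le j$, and for $\ell>j$ by
$$
(\Gamma f_j)_\ell=\sum_{\boldsymbol\alpha}c_{\ell j}^{\boldsymbol\alpha}\;y^{\boldsymbol\alpha}\otimes(P_{\alpha_{\ell-1}\alpha_\ell}\iota D)\cdots(P_{\alpha_j\alpha_{j+1}}\iota D)\,f_j^{\alpha_j},
$$
where the sum is over all chains $(\alpha_j,\dots,\alpha_\ell)$ and
$$
c_{\ell j}^{\boldsymbol\alpha}=\prod_{s=j+1}^{\ell}\big(a_s^{\alpha_s}-a_j^{\alpha_j}\big)^{-1}.
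$$
Then $\Gamma$ is invertible, and $U_g\Gamma=\Gamma U_g^0$ for all $g\in\tilde G$.
\end{thm}

\begin{proof}
Take $W=V_j^\alpha$. Multiplying blocks shows that $W'$ lies in the sum of those $V_\ell^\beta$ that can be reached from $V_j^\alpha$ by a chain. On each of them $C-a_j^\alpha$ is a non-zero scalar, so Proposition \ref{split} applies. Multiplying blocks in $(RN)^{\ell-j}$ gives the stated formula. Since $\Gamma-I$ raises the index $j$, it is nilpotent, and $\Gamma$ is invertible.
\end{proof}

\begin{rem}
Regularity cannot be dropped, and has to be understood in \cite[Theorem 2.5]{KM2} as well. Suppose that an operator of the form in Theorem \ref{filiform}, with any constants, intertwines $U^0$ and $U$. Then $L\Gamma=\Gamma C$ by Lemma \ref{casimir}. On $\Hol(\DD,V_j)$ the operator $N^{\ell-j}$ has symbol $\rho^-(Y)^{\ell-j}$, which is non-zero by \eqref{nonzero}. Hence $(a_\ell-a_j)c_{\ell j}=c_{\ell-1,j}$, with $c_{jj}=1$. So $\lambda$ is regular and the constants are the ones above.
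\end{rem}

\begin{rem}
In the description of the general case in \cite{KM2}, every chain itself defines a filiform representation. Our notion of regularity is then just the regularity of all these filiform representations, so Theorem \ref{general} contains Theorems 2.5 and 2.8 of \cite{KM2}.

It also covers bundles whose chains are not filiform. For example, let $n\ge2$ and let $\rho$ be the adjoint action on $V=\mathfrak p^+\oplus\kc\oplus\mathfrak p^-$, twisted by any unitary character. For $X\in\mathfrak p^+$, the part of $\rho^-(Y')\rho^-(Y)X$ that passes through $\mathbb C\hat z$ is a non-zero multiple of $B(X,Y)Y'$, which is not symmetric in $Y,Y'$.
\end{rem}

\section{Hilbert spaces of holomorphic sections}

An \emph{invariant space} for $E$ is a Hilbert space $\HH\subset\Hol(\DD,V)$ with a reproducing kernel on which all $U_g$ act unitarily. It is \emph{regular} if it contains all $V$-valued polynomials. Testing against kernel functions shows that $U$ is weakly, hence strongly, continuous on $\HH$.

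Let $\PP_k$ be the sum over $j$ of the spaces of homogeneous polynomials of degree $k-j$ with values in $V_j$. It is finite dimensional, and $U_{\exp t\hat z}$ acts on it by $e^{it(\lambda-k)}$. Fourier expansion in $t$ shows that $\HH$ is the orthogonal sum of the spaces $\HH\cap\PP_k$, the components being those of the Taylor series.

The following identity is familiar from the theory of unitary highest weight modules (cf.\ \cite{EHW}).

\begin{lem}\label{energy}
If $\HH$ is regular and $f$ is a polynomial of $\tilde K$-type $(\mu,\gamma)$, then
$$
\sum_\nu\|D_\nu f\|^2=a(\mu,\gamma)\|f\|^2-\langle Lf,f\rangle,\qquad|\langle Lf,f\rangle|\le\|C\|\,\|f\|^2.
$$
\end{lem}

\begin{proof}
By \eqref{inf}, $\pi$ preserves polynomials. For $A\in\mathfrak g$ and a polynomial $p$, the identity $U_{\exp tA}p-p=\int_0^tU_{\exp sA}\pi(A)p\,ds$ holds pointwise, hence in $\HH$. So $\pi(A)$ is skew symmetric on polynomials. It follows that, on polynomials, $L$ is symmetric and $\pi(Y_\nu)$ is adjoint to $D_\nu$. The identity now follows from $L=\pi(\omega)-\sum\pi(Y_\nu)D_\nu$.

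On the space $\PP_k$ containing $f$, the symmetric operator $L$ is triangular with diagonal $C$. Its eigenvalues are therefore eigenvalues of $C$, which gives the inequality.
\end{proof}

For the ball and $T=P_{\alpha\beta}\iota D$, the boundedness in the next theorem is in \cite[Theorem 3.2]{KM2}, where it is obtained from reproducing kernels.

\begin{thm}\label{bounded}
Let $\HH,\HH'$ be regular invariant spaces for two bundles over $\DD$. Every $\tilde K$-equivariant constant coefficient differential operator $T$ between the bundles maps $\HH$ boundedly into $\HH'$.
\end{thm}

\begin{proof}
Let $t_k$ be the norm of $T$ on $\PP_k$. The spaces $T\PP_k$ are mutually orthogonal, so it is enough to bound the $t_k$. (The bounded extension from polynomials is $T$, because norm convergence implies locally uniform convergence.)

By equivariance, $t_k=\|Tf\|$ for a unit vector $f\in\PP_k$ of a single type $(\lambda-k,\gamma)$, and $Tf$ has the same type. Put $\sigma=a(\lambda-k,\gamma)$, and let $b$ bound the norm of $C$ for both bundles. Since $T$ commutes with $D_\nu$ and $D_\nu f\in\PP_{k-1}$, Lemma \ref{energy} in $\HH'$ and then in $\HH$ gives
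$$
(\sigma-b)\,t_k^2\le\sum_\nu\|TD_\nu f\|^2\le t_{k-1}^2\sum_\nu\|D_\nu f\|^2\le(\sigma+b)\,t_{k-1}^2.
$$
By \eqref{value}, $\sigma\ge(\lambda-k)(\lambda-k+n)/4n$. So $t_k^2\le(1+O(k^{-2}))\,t_{k-1}^2$ for large $k$, and the $t_k$ are bounded.
\end{proof}

\begin{thm}\label{spaces}
\begin{enumerate}
\item[(i)] If $E$ has a regular invariant space, then $E^0$ has one that is an orthogonal sum of regular invariant spaces for irreducible bundles.
\item[(ii)] If $E^0$ has a regular invariant space $\HH^0$, then $\lambda$ is regular, and $\Gamma\HH^0$, with the transported norm, is a regular invariant space for $E$.
\item[(iii)] All regular invariant spaces for $E$ and $E^0$ consist of the same functions and have equivalent norms.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\HH$ be the given space. Write $V=W_1\oplus\cdots\oplus W_r$ with $\mathfrak k$-irreducible summands, listed so that those in $V_j$ precede those in $V_{j+1}$. The space $\HH\cap\Hol(\DD,W_s\oplus\cdots\oplus W_r)$ is closed and $U$-invariant. By \eqref{action}, taking the $W_s$-component on it intertwines $U$ with $U^0$. The image $\HH_s$, with the quotient norm, is a regular invariant space for the bundle induced by $W_s$. Take $\bigoplus\HH_s$.

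(ii) Suppose $y_{j+1}^{\alpha\beta}\ne0$. The linear functions with values in $V_j^\alpha$ form the representation $\mathfrak p^-\otimes V_j^\alpha$, so one of them, $f\ne0$, has type $(\lambda-j-1,\beta)$. For $E^0$ we have $L=C$, and Lemma \ref{energy} gives
$$
(a_{j+1}^\beta-a_j^\alpha)\|f\|^2=\sum_\nu\|D_\nu f\|^2>0.
$$
Thus the eigenvalues increase strictly along every chain, and Theorem \ref{general} applies. Point evaluations on $\Gamma\HH^0$ are bounded by Cauchy's estimates. The space contains the polynomials because $\Gamma^{-1}$ preserves them.

(iii) The actions $U$ and $U^0$ agree on $\tilde K$. Apply Theorem \ref{bounded} to the identity operator, in both directions.
\end{proof}

\section{Homogeneous Cowen-Douglas tuples}

A commuting $n$-tuple $\boldsymbol T$ of bounded operators belongs to ${\rm B}'_k(\DD)$ if its joint eigenspaces at the points of $\DD$ all have dimension $k$ and span a dense subspace. It is \emph{homogeneous} if its joint spectrum lies in $\overline\DD$ and $g(\boldsymbol T)$ is unitarily equivalent to $\boldsymbol T$ for all $g\in\tilde G$.

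We quote, without reproving it, the model for such tuples (\cite[Section 4]{KM2}, \cite[Section 4]{KM3}; the argument is that of \cite[Theorem 2.1]{KM1}). A homogeneous $\boldsymbol T\in{\rm B}_k'(\DD)$ is unitarily equivalent to $\boldsymbol M^*=(M_1^*,\dots,M_n^*)$, where $M_\nu$ is multiplication by the $\nu$-th coordinate on an invariant space $\HH$ for a homogeneous Hermitian bundle of rank $k$, and every point evaluation maps $\HH$ onto $V$. The tuple is called \emph{basic} if the bundle is induced by an irreducible $\rho$.

The following theorem is in \cite{KM2} for the ball in $\mathbb C^2$ and in \cite{KM3} for the ball in $\mathbb C^n$. The case of other domains is left open in \cite{KM3}.

\begin{thm}
For every irreducible bounded symmetric domain $\DD$, each homogeneous tuple in ${\rm B}'_k(\DD)$ is similar to a direct sum of basic tuples.
\end{thm}

\begin{proof}
Take the model $\HH$. The eigenspaces of $U_{\exp2\pi\hat z}$ reduce $\boldsymbol M$, so we may assume that $V=V_0\oplus\cdots\oplus V_m$ as in Section 1.

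We show by induction on $j$ that $\HH$ contains all polynomials with values in $V_j$. Given $w\in V_j$, choose $f\in\HH$ with $f(0)=w$. Its component in $\PP_j$ lies in $\HH$ and equals $w+p$, where $p$ is a polynomial with values in $V_0\oplus\cdots\oplus V_{j-1}$. Hence $w\in\HH$, and the $M_\nu$ supply its polynomial multiples. Thus $\HH$ is regular.

By Theorem \ref{spaces}, the identity map is a bounded invertible operator from $\HH$ onto $\bigoplus\HH_s$. It commutes with the $M_\nu$, which are therefore bounded on each $\HH_s$. The polynomials are dense in $\HH_s$, so the joint eigenspaces of $\boldsymbol M^*$ there are exactly the ones given by the reproducing kernel, of dimension $\dim W_s$. Each summand is thus a basic tuple.
\end{proof}

\end{document}
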